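\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\title[A resolvent characterisation of weighted admissibility]{A resolvent characterisation of weighted admissibility for contraction semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every contraction semigroup on a Hilbert space and every nonincreasing weight, weighted admissibility of an observation operator $C$ with finite dimensional output is characterised by two inequalities involving only $\|CR(\lambda,A)\|$. The constant weight gives the theorem of Jacob and Partington. For $\alpha\in(-1,0)$, where the weighted Weiss conjecture is false, $\alpha$-admissibility is equivalent to a single quartic inequality, in both continuous and discrete time. In continuous time this inequality remains sufficient for infinite dimensional outputs. For $\alpha\in(0,1)$ it is shown that the size of the resolvent does not determine admissibility, and a characterisation is given when the dissipation has finite rank.
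\end{abstract}

\maketitle

\section{Introduction}
Let $A$ generate a $C_0$-semigroup $(T(t))_{t\ge0}$ on a complex Hilbert space $X$. Let $Y$ be a second Hilbert space and let $C\in\cL(D(A),Y)$, where $D(A)$ carries the graph norm. If the state of the system
\[
\dot x(t)=Ax(t),\quad t>0,\qquad x(0)=x_0,
\]
is observed through $C$, the resulting output is $CT(\cdot)x_0$. Given a weight $w:(0,\infty)\to[0,\infty)$, the operator $C$ is called \emph{$w$-admissible} for $A$, with constant $M$, if
\begin{equation}\label{admis}
\int_0^\infty w(t)\|CT(t)x\|^2\,dt\le M\|x\|^2,\qquad x\in D(A).
\end{equation}
For $w(t)=t^\alpha$ and $\alpha\in(-1,1)$ this is the \emph{$\alpha$-admissibility} of Haak and Le Merdy \cite{HLM}. By the Cauchy--Schwarz inequality it implies that
\begin{equation}\label{growth}
\sup_{\lambda\in\C_+}(\re\lambda)^{1-\alpha}\|CR(\lambda,A)\|^2<\infty,
\end{equation}
where $\C_+$ is the open right half plane. The \emph{weighted Weiss conjecture}, posed for $\alpha=0$ in \cite{Weiss}, asserts the converse. Behind it lies the question of whether admissibility can be read off from the size of $CR(\lambda,A)$.

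For $\alpha=0$, Jacob and Partington \cite{JP} proved the conjecture for all contraction semigroups with finite dimensional output. Neither hypothesis can be omitted \cite{JZ,JPP}. For $\alpha\ne0$ the positive results require further structure. The conjecture holds for bounded analytic semigroups for which $(-A)^{1/2}$ is $0$-admissible \cite{HLM}. If $\alpha\in(0,1)$, it holds for normal contraction semigroups with scalar output \cite{WynnNormal}, and resolvent growth conditions also characterise admissibility for shifts on weighted spaces \cite{JRW} and under a hypercontractivity assumption \cite{JPPW}. On the other hand, Wynn \cite{Wynn} showed that for $\alpha\in(-1,0)$ the conjecture already fails for normal operators, and that for $\alpha\in(0,1)$ it fails for the shift \cite{Wynn,WynnShift}. No substitute for (\ref{growth}) which is valid for all contraction semigroups appears to have been found.

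In \S\ref{sec:cont} such a substitute is given for every $\alpha\in(-1,0)$. If $A$ generates a contraction semigroup and $\dim Y<\infty$, then $C$ is $\alpha$-admissible if and only if there exists $M>0$ such that
\begin{equation}\label{quarticalpha}
\int_{\C_+}\frac{(\re\lambda)^{1-\alpha}\,\|CR(\lambda,A)\|^4}{|\lambda+\bar\mu|^2}\,dm(\lambda)\le M\|CR(\mu,A)\|^2,\qquad\mu\in\C_+,
\end{equation}
where $m$ is area measure. Moreover, (\ref{quarticalpha}) is sufficient for every Hilbert space $Y$, in contrast with what happens to (\ref{growth}) when $\alpha=0$. The characterisation is a special case of the main result, Theorem \ref{main}, which treats every nonincreasing weight and contains the Jacob--Partington theorem. It follows that, among contraction semigroups with finite dimensional output, $w$-admissibility passes to any system with a smaller resolvent norm. It also follows that each scalar system can be replaced by a normal one, so that the obstruction found in \cite{Wynn} is the only one.

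When $A$ is normal the problem is a Carleson embedding for a space of Dirichlet type \cite{Wynn,JPP2,Kucik}. On the disc such embeddings are described by capacities \cite{Stegenga} or by testing conditions \cite{KS,ARS}. The inequality (\ref{quarticalpha}) is modelled on the latter and on the potential inequality of Maz'ya and Verbitsky \cite{MV}. Carleson measures are also known to govern Hankel operators on Dirichlet type spaces \cite{RW}. The proof below needs no functional model. It rests on the fact that $(\re\lambda)\|CR(\lambda,A)\|^2$ is superharmonic when $Y=\C$. The use of Green's formula follows the proofs of the reproducing kernel thesis in \cite{PTW,Treil}, and Lemma \ref{bellman} adapts the Bellman function for the weighted Carleson embedding theorem \cite{NTV,CT}.

The discrete time analogue of (\ref{quarticalpha}) is obtained in \S\ref{sec:dis}. In \S\ref{sec:pos} it is shown that the sign of $\alpha$ is decisive: for $\alpha\in(0,1)$ there are two contraction systems with comparable resolvent norms, exactly one of which is $\alpha$-admissible. In that range an additional Carleson condition is shown to be sufficient, and also necessary if the dissipation of $A^*$ has finite rank. No necessary and sufficient test is obtained for $\alpha>0$ and dissipation of infinite rank, a case related to the infinite dimensional Carleson embedding \cite{Rydhe}.

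\section{Continuous time admissibility with nonincreasing weights}\label{sec:cont}
Assume that $(T(t))_{t\ge0}$ is a contraction semigroup and that $C\ne0$. Points of $\C_+$ are written $\lambda=s+iy$ and $\mu=\sigma+i\eta$, and integrals with respect to $m$ are over $\C_+$ unless otherwise indicated. The constants implied by $\lesssim$ and $\approx$ are absolute, except that they may depend upon $\alpha$, upon $\dim Y$ where this is assumed to be finite, and upon the number $\theta$ in Theorem \ref{main}. Define
\[
R_\lambda:=R(\lambda,A)^*,\qquad u_\lambda:=(CR(\lambda,A))^*\in\cL(Y,X),
\]
\[
N_C(\lambda):=\|CR(\lambda,A)\|^2=\|u_\lambda\|^2,\qquad U(\lambda):=sN_C(\lambda).
\]
Since $R(\lambda,A)$ maps onto $D(A)$, the function $U$ is strictly positive. If $Y=\C$, then $u_\lambda$ is regarded as a vector in $X$. The resolvent identity gives $u_\lambda-u_\mu=(\bar\mu-\bar\lambda)R_\lambda u_\mu$, and since $\|R_\lambda\|\le1/s$,
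\begin{equation}\label{harnack}
\|u_\lambda\|\le\Big(1+\frac{|\lambda-\mu|}{s}\Big)\|u_\mu\|,\qquad\lambda,\mu\in\C_+.
\end{equation}
The same holds with $R_\lambda x$ in place of $u_\lambda$, for any $x\in X$.

Let $w:(0,\infty)\to[0,\infty)$ be nonincreasing and not identically zero, and put
\[
\Omega(s):=w(1/s),\qquad\omega(s):=\frac{\Omega(s)-\Omega(s/2)}{s},\qquad p_w(s):=\int_0^s\!\!\int_{r/2}^r\Omega(\tau)\frac{d\tau}{\tau}\,dr.
\]
Then $p_w'$ is nondecreasing and locally Lipschitz, $p_w''=\omega$ almost everywhere, and
\begin{equation}\label{pprime}
\Omega(s/2)\log2\le p_w'(s)\le\Omega(s)\log2.
\end{equation}
Consequently,
\begin{equation}\label{pfacts}
p_w(s)\le s\Omega(s),\qquad\int_0^s\omega\le\Omega(s),\qquad\int_{s/2}^{2s}\omega\ge s\,\omega(s)\log2.
\end{equation}
The characterisation involves two conditions on a Borel function $N:\C_+\to[0,\infty)$:
\begin{equation}\label{weiss}
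\Omega(s)\,sN(\lambda)\le M,\qquad\lambda\in\C_+;
\end{equation}
\begin{equation}\label{quartic}
\int\frac{\omega(s)\,s^2N(\lambda)^2}{|\lambda+\bar\mu|^2}\,dm(\lambda)\le MN(\mu),\qquad\mu\in\C_+.
\end{equation}
Their necessity comes from testing (\ref{admis}) on the states $u_\mu$, with the help of the following inequality.

\begin{lemma}\label{key}
If $Y=\C$, then for all $\lambda,\mu\in\C_+$,
\[
U(\lambda)+U(\mu)\le\re\big[(\lambda+\bar\mu)\,CR(\lambda,A)u_\mu\big].
\]
\end{lemma}
\begin{proof}
The vector $v:=u_\lambda-u_\mu=(\bar\mu-\bar\lambda)R_\lambda u_\mu$ lies in $D(A^*)$, and $A^*v=\bar\lambda u_\lambda-\bar\mu u_\mu$. Since $A^*$ is dissipative,
\[
0\ge\re\langle A^*v,v\rangle=U(\lambda)+U(\mu)-\re\big[(\lambda+\bar\mu)\langle u_\mu,u_\lambda\rangle\big],
\]
and $\langle u_\mu,u_\lambda\rangle=CR(\lambda,A)u_\mu$.
\end{proof}

\begin{proposition}\label{necessity}
Let $\dim Y<\infty$. If $C$ is $w$-admissible with constant $M$, then $N_C$ satisfies $(\ref{weiss})$ and $(\ref{quartic})$ with a constant $\lesssim M$.
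\end{proposition}
\begin{proof}
Let $x\in D(A)$ and suppose that $\Omega(s)>0$. Since $w\ge\Omega(s)$ on $(0,1/s)$, applying (\ref{admis}) to the vectors $T(k/s)x$ gives
\[
\|CR(\lambda,A)x\|\le\sum_{k=0}^\infty e^{-k}\int_0^{1/s}\|CT(t)T(k/s)x\|\,dt\lesssim\Big(\frac{M}{s\Omega(s)}\Big)^{1/2}\|x\|,
\]
which proves (\ref{weiss}).

The coordinates $C_j$ of $C$ in an orthonormal basis of $Y$ are $w$-admissible and satisfy $N_{C_j}\le N_C\le\sum_jN_{C_j}$. Hence it is enough to prove (\ref{quartic}) for $Y=\C$. Fix a nonzero Schwartz function $\chi\ge0$ on $\R$ whose Fourier transform is supported in $[-1,1]$. For $x\in X$ and $j=0,1$ define
\[
(H_jx)(\lambda):=\int_\R r^j\chi(r)\,CR(\lambda+irs,A)x\,dr.
\]
By (\ref{harnack}), $x\mapsto(H_jx)(\lambda)$ is a bounded functional on $X$. If $x\in D(A)$, then
\[
(H_jx)(\lambda)=\int_0^\infty e^{-\lambda t}\chi_j(st)\,CT(t)x\,dt,\qquad\chi_j(\tau):=\int_\R r^j\chi(r)e^{-ir\tau}dr,
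\]
and $\chi_j$ is bounded and vanishes outside $[-1,1]$. Plancherel's theorem in $y$, Fubini's theorem and (\ref{pfacts}) imply that
\[
\int|H_jx|^2\omega\,dm\lesssim\int_0^\infty\omega(s)\int_0^{1/s}|CT(t)x|^2dt\,ds\le\int_0^\infty w(t)|CT(t)x|^2dt.
\]
By density and Fatou's lemma,
\begin{equation}\label{Hbound}
\int|H_jx|^2\omega\,dm\lesssim M\|x\|^2,\qquad x\in X.
\end{equation}
Now apply Lemma \ref{key} at the point $\lambda+irs$, multiply by $\chi(r)$ and integrate in $r$. Since $U(\lambda+irs)\ge(1+|r|)^{-2}U(\lambda)$ by (\ref{harnack}),
\begin{align*}
U(\lambda)&\lesssim\re\big[(\lambda+\bar\mu)(H_0u_\mu)(\lambda)+is(H_1u_\mu)(\lambda)\big]\\
&\le|\lambda+\bar\mu|\big(|(H_0u_\mu)(\lambda)|+|(H_1u_\mu)(\lambda)|\big).
\end{align*}
Therefore (\ref{quartic}) follows from (\ref{Hbound}) with $x=u_\mu$.
\end{proof}

\subsubsection*{Dissipation and superharmonic functions}
The sesquilinear form $-\langle A^*x,x'\rangle-\langle x,A^*x'\rangle$ is nonnegative on $D(A^*)$. Factoring out its null vectors and completing gives a Hilbert space $Z$ and an operator $L\in\cL(D(A^*),Z)$ with
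\[
\langle Lx,Lx'\rangle=-\langle A^*x,x'\rangle-\langle x,A^*x'\rangle,\qquad x,x'\in D(A^*).
\]
Since $(\bar\lambda-A^*)R_\lambda=I$,
\begin{equation}\label{energy}
\langle x,R_\lambda x'\rangle+\langle R_\lambda x,x'\rangle=2s\langle R_\lambda x,R_\lambda x'\rangle+\langle LR_\lambda x,LR_\lambda x'\rangle,\qquad x,x'\in X.
\end{equation}
For a fixed $x\in X$ define
\[
h(\lambda):=CR(\lambda,A)x,\qquad f(\lambda):=s\,u_\lambda^*R_\lambda x,\qquad g(\lambda):=LR_\lambda x,\qquad B(\lambda):=LR_\lambda u_\lambda.
\]
The functions $h$ and $f$ take values in $Y$, while $g$ takes values in $Z$ and $B$ in $\cL(Y,Z)$. The function $h$ is holomorphic, and $g$ and $B$ are antiholomorphic. Below, $\partial$ and $\bar\partial$ are the Wirtinger derivatives in $\lambda$, so that $\Delta=4\partial\bar\partial$.

\begin{lemma}\label{identities}
Let $x\in X$.
\begin{itemize}
\item[(i)] If $e\in Y$ and $v(\lambda):=R_\lambda x-u_\lambda e$, then $\Delta(s\|v\|^2)=-2\|LR_\lambda v\|^2$. In particular, $\Delta U=-2\|B\|^2$ when $Y=\C$.
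\item[(ii)] $h'=2\partial f-B^*g$ and $\Delta f=-2B^*LR_\lambda^2x$.
\item[(iii)] $\|LR_\lambda\|^2\le1/(2s)$ and $\|B\|^2\le U/(2s^2)$. Furthermore, for each $s>0$,
\[
\int_\R\|R_{s+iy}x\|^2dy\le\frac{\pi}{s}\|x\|^2,\qquad\int_\R\|g(s+iy)\|^2dy\le2\pi\|x\|^2.
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) Since $\partial v=0$ and $\bar\partial v=-R_\lambda v$,
\[
\Delta(s\|v\|^2)=4s\|R_\lambda v\|^2-4\re\langle R_\lambda v,v\rangle,
\]
and this equals $-2\|LR_\lambda v\|^2$ by (\ref{energy}).

(ii) Differentiation gives
\[
h'=-(R_\lambda u_\lambda)^*x,\qquad2\partial f=u_\lambda^*R_\lambda x-2s(R_\lambda u_\lambda)^*R_\lambda x.
\]
Taking $x'=u_\lambda e$ in (\ref{energy}), with $e\in Y$ arbitrary, shows that $-h'+2\partial f=B^*g$. The second identity follows on applying $\bar\partial$, because $h'$ and $B^*$ are holomorphic and $\bar\partial g=-LR_\lambda^2x$.

(iii) By (\ref{energy}),
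\[
\|LR_\lambda x\|^2\le2\|x\|\|R_\lambda x\|-2s\|R_\lambda x\|^2\le\frac{\|x\|^2}{2s},
\]
which gives the first two bounds. The third follows from Plancherel's theorem. For $x\in D(A^*)$ so does the fourth, since $\|LT(t)^*x\|^2=-\frac{d}{dt}\|T(t)^*x\|^2$ has integral at most $\|x\|^2$. It extends to $X$ by Fatou's lemma.
\end{proof}

Two classical results will be used. Let $Q_\mu:=\{\lambda\in\C_+:s<\sigma,\ |y-\eta|<\sigma\}$, and notice that $|\lambda+\bar\mu|^2\le5\sigma^2$ on $Q_\mu$. A positive measure $\nu$ on $\C_+$ is a \emph{Carleson measure} if $\|\nu\|_c:=\sup_\mu\nu(Q_\mu)/\sigma$ is finite. Carleson's theorem \cite[Chapter II]{Garnett} states that in this case $\int|F|^2d\nu\lesssim\|\nu\|_c\|F\|_{H^2}^2$ for all $F\in H^2(\C_+)$. Applied to the complex conjugates of the coordinates of $g$, together with Lemma \ref{identities}(iii), it gives
\begin{equation}\label{carleson}
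\int\|g\|^2d\nu\lesssim\|\nu\|_c\|x\|^2.
\end{equation}
Secondly, by the Riesz and Herglotz representation theorems (see e.g.\ \cite{AG}), a nonnegative superharmonic function $E\in C^2(\C_+)$ can be written as
\begin{equation}\label{riesz}
E(\mu)=c\sigma+\frac{\sigma}{\pi}\int_{i\R}\frac{d\rho_0(\lambda)}{|\lambda+\bar\mu|^2}+\frac1{2\pi}\int G(\mu,\lambda)(-\Delta E)(\lambda)\,dm(\lambda),
\end{equation}
where $c\ge0$, $\rho_0$ is a positive measure and $G(\mu,\lambda):=\log\big|\frac{\lambda+\bar\mu}{\lambda-\mu}\big|$. Since $|\lambda+\bar\mu|^2-|\lambda-\mu|^2=4s\sigma$,
\begin{equation}\label{green}
\frac{2s\sigma}{|\lambda+\bar\mu|^2}\le G(\mu,\lambda)\le\frac{2s\sigma}{|\lambda-\mu|^2},
\end{equation}
and hence
\begin{equation}\label{mass}
\sigma\int\frac{s(-\Delta E)(\lambda)}{|\lambda+\bar\mu|^2}\,dm(\lambda)\le\pi E(\mu),\qquad\mu\in\C_+.
\end{equation}
Multiplying by $\sigma$ and letting $\mu=\sigma\to\infty$ shows that
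\begin{equation}\label{total}
\int s(-\Delta E)\,dm\le\pi\|x\|^2\qquad\text{whenever }E(\lambda)\le s\|R_\lambda x\|^2\text{ on }\C_+.
\end{equation}

\begin{lemma}\label{bellman}
Let $V\in C^2(\C_+)$ be strictly positive and superharmonic. Then
\[
\int s(-\Delta V)\frac{\|f\|^2}{(U+V)^2}\,dm\le\pi\|x\|^2,\qquad x\in X.
\]
\end{lemma}
\begin{proof}
For $e\in Y$ let $E_e(\lambda):=s\|R_\lambda x-u_\lambda e\|^2+V(\lambda)\|e\|^2$. The minimum over $e$ is attained at $e(\lambda):=(su_\lambda^*u_\lambda+V(\lambda))^{-1}f(\lambda)$ and equals
\[
E(\lambda):=s\|R_\lambda x\|^2-\langle e(\lambda),f(\lambda)\rangle.
\]
Thus $E\in C^2(\C_+)$ and $0\le E\le s\|R_\lambda x\|^2$. Fix $\lambda_0$ and let $e=e(\lambda_0)$. The function $E_e-E$ has a minimum at $\lambda_0$, so Lemma \ref{identities}(i) implies that
\[
-\Delta E(\lambda_0)\ge-\Delta E_e(\lambda_0)\ge-\Delta V(\lambda_0)\,\|e(\lambda_0)\|^2\ge0.
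\]
Since $\|f\|\le(U+V)\|e(\cdot)\|$, the result follows from (\ref{total}).
\end{proof}

The next estimate transfers information from $f$ to the Laplace transform $h$ of the output. It is stated for a general radial weight $p$, since it is needed again in \S\ref{sec:pos}.

\begin{proposition}\label{master}
Let $p\ge0$ be a nonzero $C^1$ function on $(0,\infty)$ with locally Lipschitz derivative, and suppose that
\[
U(\lambda)\big(p(s)/s+|p'(s)|\big)\le M,\qquad\lambda\in\C_+.
\]
Define $d\nu_p:=\|B\|^2p\,dm$ and $J:=\int\|B\|^2\|f\|^2p^2s^{-1}dm$. Then for any $x\in X$,
\[
\int\|h'\|^2p\,dm\lesssim\big(M+\|\nu_p\|_c\big)\|x\|^2+\int\|f\|^2\max(p'',0)\,dm+J^{1/2}\|x\|.
\]
If $Y=\C$, then $J\le2\pi M^2\|x\|^2$.
\end{proposition}
\begin{proof}
By Lemma \ref{identities}(ii),
\begin{align*}
\Delta\|f\|^2&=4\|\partial f\|^2+4\|\bar\partial f\|^2+2\re\langle\Delta f,f\rangle\\
&\ge4\|\partial f\|^2-4\|B\|\|f\|\|LR_\lambda^2x\|.
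\end{align*}
Since $\|h'\|^2\le8\|\partial f\|^2+2\|B\|^2\|g\|^2$, it follows that
\begin{equation}\label{pointwise}
\|h'\|^2\le2\Delta\|f\|^2+8\|B\|\|f\|\|LR_\lambda^2x\|+2\|B\|^2\|g\|^2.
\end{equation}
This inequality is to be integrated against $p\,dm$ over a strip $a<s<b$, where $0<a<b<\infty$. The last term contributes $\lesssim\|\nu_p\|_c\|x\|^2$ by (\ref{carleson}). Applying (\ref{total}) to $E=s\|R_\lambda x\|^2$ gives $\int s\|LR_\lambda^2x\|^2dm\le\frac{\pi}{2}\|x\|^2$. Hence the middle term contributes $\lesssim J^{1/2}\|x\|$, by Cauchy--Schwarz.

For the first term, let $\kappa(s):=\sup_yU(s+iy)$. This is finite for some $s$, since $p\ne0$, and is therefore locally bounded by (\ref{harnack}). Each differentiation of $u_\lambda$ or $R_\lambda x$ produces a further factor $R_\lambda$, of norm at most $1/s$. So the partial derivatives of $\|f\|^2$ of order $k=0,1,2$ are $\lesssim s^{1-k}\kappa(s)\|R_\lambda x\|^2$ in modulus. By Lemma \ref{identities}(iii) and (\ref{harnack}) for $R_\lambda x$, they have majorants which are integrable in $y$, locally uniformly in $s$. Consequently $\Phi(s):=\int_\R\|f(s+iy)\|^2dy$ is of class $C^2$, with
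\[
\Phi(s)+s|\Phi'(s)|\lesssim\kappa(s)\|x\|^2,\qquad\Phi''(s)=\int_\R\big(\Delta\|f\|^2\big)(s+iy)\,dy.
\]
In the second formula the derivative $\partial_y^2\|f\|^2$ integrates to zero, because it and its primitive $\partial_y\|f\|^2$ are both integrable. Integrating by parts,
\[
\int_a^b\Phi''p\,ds=\big[\Phi'p-\Phi p'\big]_a^b+\int_a^b\Phi p''\,ds,
\]
and the boundary terms are $\lesssim M\|x\|^2$ in modulus, by the hypothesis on $p$. The first assertion follows on letting $a\to0$ and $b\to\infty$.

If $Y=\C$, Lemma \ref{identities}(i) allows the choice $V=U$ in Lemma \ref{bellman}. This gives $\int s\|B\|^2|f|^2U^{-2}dm\le2\pi\|x\|^2$, and the bound on $J$ follows from $p/s\le M/U$.
\end{proof}

\subsubsection*{The characterisation}
The preceding estimates now combine to give the main result.

\begin{theorem}\label{main}
Let $A$ generate a contraction semigroup on a Hilbert space $X$, let $C\in\cL(D(A),Y)$ and let $w:(0,\infty)\to[0,\infty)$ be nonincreasing. If $\dim Y<\infty$, the following are equivalent, and the best constants $M$ are comparable up to factors depending only upon $\dim Y$:
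\begin{itemize}
\item[(i)] $C$ is $w$-admissible for $A$;
\item[(ii)] the function $N(\lambda)=\|CR(\lambda,A)\|^2$ satisfies $(\ref{weiss})$ and $(\ref{quartic})$;
\item[(iii)] some Borel function $N$ with $N(\lambda)\ge\|CR(\lambda,A)\|^2$ satisfies $(\ref{weiss})$ and $(\ref{quartic})$.
\end{itemize}
If $w(2t)\le\theta w(t)$ for some $\theta<1$ and all $t>0$, then \textup{(iii)} implies \textup{(i)} for every Hilbert space $Y$, and the admissibility constant is at most $M$ times a number depending only upon $\theta$.
\end{theorem}

\begin{proof}
The cases $C=0$ and $w=0$ are trivial. Proposition \ref{necessity} shows that (i) implies (ii), and (ii) clearly implies (iii). Assume (iii) and let $p:=p_w$. By (\ref{pprime}), (\ref{pfacts}) and (\ref{weiss}), Proposition \ref{master} applies with $2M$ in place of $M$. It will be shown that
\begin{equation}\label{goal}
\int\|h'\|^2p\,dm\lesssim M\|x\|^2,\qquad x\in X.
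\end{equation}
This is enough. Indeed, for $x\in D(A)$, Plancherel's theorem gives
\begin{equation}\label{planch}
\int\|h'\|^2p\,dm=2\pi\int_0^\infty\|CT(t)x\|^2\Big(t^2\int_0^\infty e^{-2st}p(s)\,ds\Big)dt.
\end{equation}
If $s\ge4/t$, then $p(s)\ge\frac s2p'(s/2)\gtrsim s\Omega(s/4)\ge s\,w(t)$. The expression in brackets is therefore $\gtrsim w(t)$.

\smallskip\noindent\emph{Step 1.} For any $Y$,
\begin{equation}\label{fbound}
\int\|f\|^2\omega\,dm\lesssim M\|x\|^2.
\end{equation}
To prove this, assume that $\omega$ is not zero almost everywhere and define
\[
V(\mu):=\frac{\sigma}{M}\int\frac{\omega(s)s^2N(\lambda)^2}{|\lambda+\bar\mu|^2}\,dm(\lambda).
\]
By (\ref{quartic}), $0<V(\mu)\le\sigma N(\mu)$, and hence $U(\lambda)+V(\lambda)\le2sN(\lambda)$ on $\C_+$. Derivatives of the kernel in $\mu$ are bounded, locally uniformly in $\mu$, by multiples of the kernel, so $V$ is smooth. Since
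\[
\Delta_\mu\frac{\sigma}{|\lambda+\bar\mu|^2}=-\frac{4s}{|\lambda+\bar\mu|^4},
\]
$V$ is superharmonic, with
\[
-\Delta V(\mu)=\frac4M\int\frac{\omega(s)s^3N(\lambda)^2}{|\lambda+\bar\mu|^4}\,dm(\lambda)\ge\frac1M\int\frac{\omega(s)\,s\,(U+V)(\lambda)^2}{|\lambda+\bar\mu|^4}\,dm(\lambda).
\]
On the rectangle $\sigma/2<s<2\sigma$, $|y-\eta|<\sigma$, the bound $U(\lambda)\gtrsim U(\mu)$ follows from (\ref{harnack}), and $V(\lambda)\gtrsim V(\mu)$ follows by comparing kernels. Restricting the last integral to this rectangle and using (\ref{pfacts}),
\[
\sigma(-\Delta V)(\mu)\gtrsim\frac{(U+V)(\mu)^2}{M\sigma}\int_{\sigma/2}^{2\sigma}\omega\gtrsim\frac{\omega(\sigma)\,(U+V)(\mu)^2}{M}.
\]
Lemma \ref{bellman} now gives (\ref{fbound}).

\smallskip\noindent\emph{Step 2.} Let $\dim Y<\infty$. Each coordinate of $C$ satisfies (iii) with the same $N$, so it may be assumed that $Y=\C$. Applying (\ref{mass}) to $E=U$ gives $\int_{Q_\mu}s\|B\|^2dm\lesssim\sigma U(\mu)$. Since $\Omega$ is nondecreasing,
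\[
\nu_p(Q_\mu)\le\Omega(\sigma)\int_{Q_\mu}s\|B\|^2dm\lesssim\sigma\,\Omega(\sigma)U(\mu)\le M\sigma.
\]
Hence $\|\nu_p\|_c\lesssim M$, and (\ref{goal}) follows from Proposition \ref{master} and (\ref{fbound}).

\smallskip\noindent\emph{Step 3.} Let $Y$ be arbitrary and suppose that $w(2t)\le\theta w(t)$. Then $(1-\theta)\Omega(s)\le s\,\omega(s)$. By Lemma \ref{identities}(iii), (\ref{pfacts}) and (\ref{weiss}),
\[
\|B\|^2p\le\frac{U\Omega}{2s}\lesssim sN\omega,\qquad\frac{\|B\|^2p^2}{s}\le\frac{U\Omega^2}{2s}\lesssim M\omega.
\]
The second estimate and (\ref{fbound}) give $J\lesssim M^2\|x\|^2$. From the first estimate, Cauchy--Schwarz, (\ref{quartic}) and (\ref{pfacts}),
\begin{align*}
\nu_p(Q_\mu)^2&\lesssim\int_{Q_\mu}\omega s^2N^2\,dm\int_{Q_\mu}\omega\,dm\\
&\le5\sigma^2MN(\mu)\cdot2\sigma\Omega(\sigma)\le10M^2\sigma^2.
\end{align*}
Again (\ref{goal}) follows from Proposition \ref{master} and (\ref{fbound}).
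\end{proof}

If $w$ is constant then $\omega=0$, condition (\ref{quartic}) is void, and Theorem \ref{main} is the result of \cite{JP}. For power weights it is the other condition which is redundant.

\begin{corollary}\label{power}
Let $\alpha\in(-1,0)$ and let $A$ generate a contraction semigroup. For any Hilbert space $Y$, the inequality $(\ref{quarticalpha})$ implies that $C$ is $\alpha$-admissible for $A$. If $\dim Y<\infty$, the converse holds.
\end{corollary}
\begin{proof}
For $w(t)=t^\alpha$ one has $w(2t)=2^\alpha w(t)$ and $\omega(s)s^2=(1-2^\alpha)s^{1-\alpha}$. Thus (\ref{quarticalpha}) is (\ref{quartic}) for $N_C$. Restricting the integral to the disc $|\lambda-\mu|<\sigma/2$ and using (\ref{harnack}) gives $\sigma^{1-\alpha}N_C(\mu)^2\lesssim MN_C(\mu)$, which is (\ref{weiss}).
\end{proof}

The equivalence of (i), (ii) and (iii) also yields a comparison principle between systems on unrelated state spaces.

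\begin{corollary}\label{comparison}
Let $w$ be nonincreasing. For $j=1,2$, let $A_j$ generate a contraction semigroup on a Hilbert space and let $C_j$ be an observation operator for $A_j$ with finite dimensional output. Suppose that for some $K>0$,
\[
\|C_1R(\lambda,A_1)\|\le K\|C_2R(\lambda,A_2)\|,\qquad\lambda\in\C_+.
\]
If $C_2$ is $w$-admissible for $A_2$, then $C_1$ is $w$-admissible for $A_1$.
\end{corollary}
\begin{proof}
The function $K^2\|C_2R(\cdot,A_2)\|^2$ satisfies Theorem \ref{main}(iii) for $(A_1,C_1)$.
\end{proof}

For a positive measure $\rho$ on $\overline{\C_+}$ with $\int|1+\lambda|^{-2}d\rho<\infty$, define a normal system on $L^2(\rho)$ by
\[
(A_\rho\varphi)(\lambda):=-\bar\lambda\varphi(\lambda),\qquad C_\rho\varphi:=\int\varphi\,d\rho.
\]
Then $A_\rho$ generates a contraction semigroup and $\|C_\rho R(\mu,A_\rho)\|^2=\int|\lambda+\bar\mu|^{-2}d\rho(\lambda)$.

\begin{corollary}\label{twin}
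Let $A$ generate a contraction semigroup and let $Y=\C$. There exists a measure $\rho$ such that $\|CR(\mu,A)\|\approx\|C_\rho R(\mu,A_\rho)\|$ on $\C_+$. Consequently, for every nonincreasing $w$, the functional $C$ is $w$-admissible for $A$ if and only if $C_\rho$ is $w$-admissible for $A_\rho$.
\end{corollary}
\begin{proof}
Apply (\ref{riesz}) to $E=U$. Since $u_\sigma=u_1-(\sigma-1)R_\sigma u_1\to0$ as $\sigma\to\infty$, the constant $c$ vanishes. Let $d\rho:=d\rho_0+s(-\Delta U)\,dm$. The lower bound in (\ref{green}) gives $\int|\lambda+\bar\mu|^{-2}d\rho\le\pi N_C(\mu)$.

Conversely, by (\ref{harnack}), $U(\mu)$ is comparable to the average of $U$ over the disc $|\mu'-\mu|<\sigma/2$. The average of $G(\cdot,\lambda)$ over this disc is $\lesssim s\sigma|\lambda+\bar\mu|^{-2}$. This follows from the upper bound in (\ref{green}) if $|\lambda-\mu|\ge3\sigma/4$, and from local integrability of the logarithm otherwise. The term involving $\rho_0$ is harmonic, so averaging (\ref{riesz}) gives $N_C(\mu)\lesssim\int|\lambda+\bar\mu|^{-2}d\rho$. The last assertion follows from Corollary \ref{comparison}.
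\end{proof}

For $\alpha\in(-1,0)$, duality identifies $\alpha$-admissibility of $C_\rho$ with boundedness of the Laplace transform from $L^2(\R_+,t^{-\alpha}dt)$ to $L^2(\rho)$. This is the Dirichlet space embedding whose failure produces the counterexample in \cite{Wynn}. By Corollary \ref{twin}, it accounts for every failure of $\alpha$-admissibility among contraction semigroups with scalar output.

\section{Discrete time admissibility}\label{sec:dis}
In this section $A\in\cL(X)$ is a contraction and $C\in\cL(X,Y)$. As in \cite{Harper,WynnNormal}, the operator $C$ is called \emph{discrete $\alpha$-admissible} for $A$ if there exists $M>0$ such that
\[
\sum_{k=0}^\infty(1+k)^\alpha\|CA^kx\|^2\le M\|x\|^2,\qquad x\in X.
\]
Because Theorem \ref{main} allows arbitrary nonincreasing weights, the discrete problem can be solved by embedding it in a continuous one. The result includes $\alpha=-1$, which corresponds to the classical Dirichlet space.

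\begin{theorem}\label{discrete}
Let $\alpha<0$, let $A$ be a contraction on a Hilbert space and suppose that $\dim Y<\infty$. Then $C$ is discrete $\alpha$-admissible for $A$ if and only if there exists $M>0$ such that
\begin{equation}\label{disquartic}
\int_\D\frac{(1-|z|^2)^{1-\alpha}\|C(I-zA)^{-1}\|^4}{|1-z\bar\zeta|^2}\,dm(z)\le M\|C(I-\zeta A)^{-1}\|^2,\qquad\zeta\in\D.
\end{equation}
\end{theorem}
\begin{proof}
Let $\mathcal X:=L^2(0,1;X)$. Extend each $\varphi\in\mathcal X$ to $[0,\infty)$ by $\tilde\varphi(k+\tau):=A^k\varphi(\tau)$, for $\tau\in[0,1)$ and $k=0,1,\ldots$. Then $(\mathcal T(t)\varphi)(\tau):=\tilde\varphi(t+\tau)$ defines a contraction semigroup on $\mathcal X$. Its generator is $\mathcal A\varphi=\varphi'$, with domain $\{\varphi\in H^1(0,1;X):\varphi(1)=A\varphi(0)\}$. Let $\mathcal C\varphi:=C\varphi(0)$ and $w(t):=(1+t)^\alpha$. For $\varphi\in D(\mathcal A)$,
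\[
\int_0^\infty w(t)\|\mathcal C\mathcal T(t)\varphi\|^2dt\approx\int_0^1\sum_{k=0}^\infty(1+k)^\alpha\|CA^k\varphi(\tau)\|^2d\tau.
\]
Hence discrete $\alpha$-admissibility of $C$ implies $w$-admissibility of $\mathcal C$. Conversely, a bound for the right hand side extends to all $\varphi\in\mathcal X$ by Fatou's lemma, and may then be applied to constant functions. The two properties are therefore equivalent.

Write $n(z):=\|C(I-zA)^{-1}\|^2$, and notice that $n(z)\approx n(0)$ for $|z|\le1/e$. Since
\[
\mathcal CR(\lambda,\mathcal A)\varphi=C(I-e^{-\lambda}A)^{-1}\int_0^1e^{-\lambda\tau}\varphi(\tau)\,d\tau,
\]
it follows that
\[
N_{\mathcal C}(\lambda)=\frac{1-e^{-2s}}{2s}\,n(e^{-\lambda})\approx\frac{n(e^{-\lambda})}{1+s}.
\]
Furthermore, $\omega(s)s^2\approx s^{1-\alpha}$ for $s\le1$ and $\omega(s)s^2\approx1$ for $s\ge1$.

Put $z=e^{-\lambda}$ and $\zeta=e^{-\mu}$. The region $s>1$ contributes
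\[
\approx n(0)^2\int_1^\infty\frac{ds}{s^2(s+\sigma)}\approx\frac{n(0)^2}{1+\sigma}
\]
to the integral in (\ref{quartic}), while the region $|z|<1/e$ contributes $\approx n(0)^2$ to the integral in (\ref{disquartic}). For $s\le1$ one has $s\approx1-|z|^2$, $dm(\lambda)\approx dm(z)$ and
\[
\sum_{k\in\mathbb Z}\frac1{|\lambda+2\pi ik+\bar\mu|^2}=\frac{1-e^{-2(s+\sigma)}}{2(s+\sigma)\,|1-z\bar\zeta|^2}\approx\frac1{(1+\sigma)|1-z\bar\zeta|^2}.
\]
Thus each side of (\ref{quartic}) for $N_{\mathcal C}$ is comparable to $(1+\sigma)^{-1}$ times the corresponding side of (\ref{disquartic}). The case $\zeta=0$ follows by continuity, so the two inequalities are equivalent.

Finally, (\ref{quartic}) implies (\ref{weiss}) for $s\le1$, exactly as in Corollary \ref{power}. For $s\ge1$ it is enough to observe that $\Omega(s)sN_{\mathcal C}(\lambda)\approx n(0)\approx N_{\mathcal C}(1)$. Theorem \ref{main} completes the proof.
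\end{proof}

\section{The case $\alpha\in(0,1)$}\label{sec:pos}
Return to continuous time and let $Y=\C$. For positive $\alpha$ the comparison principle is false. Hence no condition which depends only upon the size of $\|CR(\lambda,A)\|$, up to constants, can characterise $\alpha$-admissibility. The proof uses an explicit lacunary version of the shift counterexamples in \cite{Wynn,WynnShift}.

\begin{theorem}\label{nosize}
Let $\alpha\in(0,1)$. There exist two contraction semigroups, with scalar observation operators, which both satisfy
\[
\|CR(\lambda,A)\|^2\approx(\re\lambda)^{\alpha-1},\qquad\lambda\in\C_+,
\]
such that one observation operator is $\alpha$-admissible and the other is not.
\end{theorem}
\begin{proof}
Let $d\rho:=s^{\alpha-1}dm$. Then
\[
\|C_\rho R(\mu,A_\rho)\|^2=\pi\int_0^\infty\frac{s^{\alpha-1}}{s+\sigma}\,ds\approx\sigma^{\alpha-1}.
\]
Since $A_\rho$ is normal and (\ref{growth}) holds, $C_\rho$ is $\alpha$-admissible by \cite{WynnNormal}.

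Next let $A_1$ generate the right shift semigroup $(T_1(t))_{t\ge0}$ on $L^2(\R_+)$, so that $D(A_1)=\{\varphi\in H^1(\R_+):\varphi(0)=0\}$, and define
\[
C_1\varphi:=\sum_{k\in\mathbb Z}2^{-k\alpha/2}\varphi(2^k),\qquad\varphi\in D(A_1).
\]
Cauchy--Schwarz gives $|(R(\lambda,A_1)\varphi)(\tau)|\le\min(\tau,1/s)^{1/2}\|\varphi\|$. Hence $C_1\in\cL(D(A_1),\C)$ and
\[
\|C_1R(\lambda,A_1)\|\le\sum_{k\in\mathbb Z}2^{-k\alpha/2}\min(2^k,1/s)^{1/2}\lesssim s^{(\alpha-1)/2}.
\]
If $\varphi\ge0$ is a nonzero smooth function with compact support in $(0,1)$, then $C_1T_1(t)\varphi\ge2^{-k\alpha/2}\varphi(2^k-t)$ for $t\in(2^k-1,2^k)$. These intervals are disjoint for $k\ge1$, and therefore
\[
\int_0^\infty t^\alpha|C_1T_1(t)\varphi|^2dt\ge\|\varphi\|^2\sum_{k=1}^\infty2^{-k\alpha}(2^k-1)^\alpha=\infty.
\]
The generator $A_\rho\oplus A_1$ with the functional $(\psi,\varphi)\mapsto C_\rho\psi+C_1\varphi$ is thus not $\alpha$-admissible. Its squared resolvent norm is the sum of those of the two parts, which is $\approx s^{\alpha-1}$.
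\end{proof}

What is missing from the size of $U$ is supplied by its Laplacian. Say that $A^*$ has \emph{dissipation of finite rank} if the space $Z$ of \S\ref{sec:cont} is finite dimensional. For the right shift, for instance, $\|L\varphi\|=|\varphi(0)|$ and $\dim Z=1$. The following result therefore extends the $BMOA$ description found for the shift in \cite{Wynn}.

\begin{theorem}\label{finiterank}
Let $\alpha\in(0,1)$, let $A$ generate a contraction semigroup and let $Y=\C$. If $(\ref{growth})$ holds and
\begin{equation}\label{lapcarl}
-(\re\lambda)^{1-\alpha}\,\Delta\big(\re\lambda\,\|CR(\lambda,A)\|^2\big)\,dm(\lambda)
\end{equation}
is a Carleson measure, then $C$ is $\alpha$-admissible for $A$. If $A^*$ has dissipation of finite rank, the converse holds.
\end{theorem}
\begin{proof}
Let $p(s):=s^{1-\alpha}$. By Lemma \ref{identities}(i), the measure (\ref{lapcarl}) is $2\nu_p$. By (\ref{planch}) and Fatou's lemma, $\alpha$-admissibility is equivalent to
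\begin{equation}\label{hprime}
\int|h'|^2s^{1-\alpha}dm\le M\|x\|^2,\qquad x\in X,
\end{equation}
for some $M>0$. Condition (\ref{growth}) is the hypothesis of Proposition \ref{master} for this $p$, and $p''<0$. That proposition therefore proves the first assertion.

Conversely, suppose that (\ref{hprime}) holds. Then (\ref{growth}) holds, that is, $s^{1-\alpha}N_C(\lambda)\lesssim M$. Fix $\mu\in\C_+$ and a unit vector $e\in Z$, and let $x:=(LR_\mu)^*e$. By Lemma \ref{identities}(iii), $\|x\|^2\le1/(2\sigma)$. Now
\[
h(\lambda)=\langle e,LR_\mu u_\lambda\rangle,\qquad h'(\lambda)=-\langle e,LR_\mu R_\lambda u_\lambda\rangle,
\]
and the identity $R_\lambda=R_\mu+(\bar\mu-\bar\lambda)R_\mu R_\lambda$ gives
\[
\langle e,B(\lambda)\rangle=h(\lambda)+(\lambda-\mu)h'(\lambda).
\]
Since $|h|^2s^{1-\alpha}\lesssim M\|x\|^2$, and $|\lambda-\mu|\le\sqrt2\,\sigma$ on $Q_\mu$, it follows from (\ref{hprime}) that
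\[
\int_{Q_\mu}|\langle e,B\rangle|^2s^{1-\alpha}dm\lesssim M\sigma^2\|x\|^2\le M\sigma.
\]
Summing over an orthonormal basis of $Z$ gives $\|\nu_p\|_c\lesssim M\dim Z$.
\end{proof}

\end{document}
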